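\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\FY}{\mathrm{FY}}

\title[The equivariant Chow polynomial of the braid matroid]{A short proof of the formula for the $\bbS_n$-equivariant Chow polynomial of the braid matroid}
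\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the plethystic equation by which Kannan and K\"uhne determined the $\bbS_n$-equivariant Chow polynomials of braid matroids. The idea is to compose both sides with $h_1+h_2+\cdots$. The moduli spaces $\M_{0,n+1}$ appearing in the equation then assemble into projective spaces, and the identity that remains is read off from the first factor of a Feichtner--Yuzvinsky monomial. Neither multiscale differentials nor equivariant incidence algebras are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $B_n$ be the braid matroid, that is, the matroid of the hyperplanes $z_i=z_j$ in
\[ V_n:=\CC^n/\CC\cdot(1,\ldots,1). \]
Permuting coordinates gives an action of $\bbS_n$ on its Chow ring $\CH^\star(B_n)$, which we take with rational coefficients and for the maximal building set. The same group acts on the moduli space $\M_{0,n+1}$ of smooth $(n+1)$-pointed rational curves, fixing one of the markings. We record these actions in $\Lambda[\![t]\!]$, where $\Lambda=\QQ[\![p_1,p_2,\ldots]\!]$ is the completed ring of symmetric functions. Writing $\ch_n$ for the Frobenius characteristic, put
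\begin{align*}
\rH_n(t)&:=\sum_{i\geq0}\ch_n(\CH^i(B_n))\,t^i, & \sfB&:=\sum_{n\geq2}\rH_n(t),\\
M_n(t)&:=\sum_{i\geq0}(-1)^i\ch_n(H^i_c(\M_{0,n+1};\QQ))\,t^{i-n+2}, & \sfM&:=\sum_{n\geq2}M_n(t).
\end{align*}
As usual, $h_n$ is the characteristic of the trivial representation of $\bbS_n$, and $\circ$ is plethysm. Our purpose is to give a short proof of the following theorem of Kannan and K\"uhne.

\begin{mainthm}[{\cite[Theorem A]{KK}}]\label{thm:main}
The series $\sfB$ satisfies
\[ (h_1+\sfB)\circ(h_1+(t-1)\sfM)=h_1+t\sfB, \]
and it is the only element of $\Lambda[\![t]\!]$ which does so.
\end{mainthm}

In particular, the initial condition $\rH_2(t)=h_2$ imposed in \cite{KK} follows from the equation. Along the way we obtain a subtraction-free recursion \eqref{eqn:recursion} for $\rH_n(t)$. Its first values are listed in Table~\ref{table:values}; their Schur expansions agree with \cite[Table 1]{KK}.

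\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
$n$ & $\rH_n(t)$\\ \hline
$2$ & $h_2$\\ \hline
$3$ & $(1+t)h_3$\\ \hline
$4$ & $(1+t+t^2)h_4+t(h_3h_1+h_2\circ h_2)$\\ \hline
$5$ & $(1+t+t^2+t^3)h_5+(t+t^2)\bigl(h_4h_1+2h_3h_2+h_1\cdot(h_2\circ h_2)\bigr)$\\ \hline
\end{tabular}
\medskip
\caption{The polynomials $\rH_n(t)$ for $n\leq5$, as sums of permutation characters.}
\label{table:values}
\end{table}

\subsection{Method}
Set
\[ \sfG:=h_1+(t-1)\sfM,\qquad \sfE:=\sum_{n\geq1}h_n,\qquad \sfE_t:=\sum_{n\geq1}t^{n-1}h_n. \]
The difficult term in Theorem~\ref{thm:main} is $(h_1+\sfB)\circ\sfG$. Its expansion involves wreath products acting, with signs, on tensor products of cohomology groups. We never expand it. Instead we compose the equation on the right with $\sfE$, which loses no information. Sorting the points of $\PP(V_n)$ according to which coordinates coincide shows that $\sfG\circ\sfE=\sfE_t$. By associativity of plethysm, the equation becomes
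\[ (h_1+\sfB)\circ\sfE_t=(h_1+t\sfB)\circ\sfE. \]
The series $\sfM$ has disappeared, and the inner series involve only trivial representations. This identity is proved by removing the first factor from a monomial in the standard basis of $\CH^\star(B_n)$.

Beyond textbook material, we quote two results which hold for all hyperplane arrangements: the monomial basis of the Chow ring \cite{FY}, and the purity of the cohomology of the complement \cite{Shapiro}. Both are stated in \S\ref{sec:proof}, and neither involves a group action.

\subsection{Algebro-geometric context}
The ring $\CH^\star(B_n)$ is the Chow ring of the maximal wonderful model of the braid arrangement \cite{DCP,FY}. Devkota, Robotis, and Zahariuc \cite{DRZ} showed that this model is a moduli space of multiscale differentials, and the proof in \cite{KK} starts from their theorem. It stratifies the moduli space by level trees, expresses the pruning of a level through the composition of $\bbS$-spaces \cite{GP}, and returns to Chow groups by way of Serre characteristics and the cycle class map. Of these ingredients we keep only the weight filtration, which we apply to a linear stratification of projective space. Stratifying by coincidences and then inverting $\sfE$ is Getzler's method for configuration spaces \cite{GetzlerConf}. We do not consider the results of \cite{KK} on the Grothendieck ring of varieties or on relative stable maps.

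\subsection{Matroid-theoretic context}
The monomial basis is due to Yuzvinsky \cite{Yuz} and Feichtner--Yuzvinsky \cite{FY}, and Angarone--Nathanson--Reiner \cite{ANR} observed that matroid automorphisms permute it. Ferroni, Matherne, Stevens, and Vecchi used this basis to prove a recursion for the Chow polynomial in terms of reduced characteristic polynomials \cite[Theorems 1.4 and 1.5]{FMSV}. For $B_n$, their recursion is Theorem~\ref{thm:main} at the level of dimensions. It was extended to all building sets in \cite{EFMPV}.

The closest work to ours is that of Pagaria and Scognamiglio \cite[\S2]{PS}, who lift this recursion to Proudfoot's equivariant incidence algebra \cite{Proudfoot}. The applications they announce concern minimal building sets, but their theorem covers the maximal one, and Theorem~\ref{thm:main} can be deduced from it. They prove two convolution identities and then cancel the zeta function of the lattice. This plan, which builds on \cite{FMSV,EFMPV}, is also ours: the two parts of Theorem~\ref{thm:key} below are counterparts of their two identities. The use of $\sfE$ as the zeta function of the partition lattices is classical; see \cite{Wachs}.

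What we gain comes from cancelling in $\Lambda[\![t]\!]$ itself. To reach Theorem~\ref{thm:main} from the incidence algebra, one must still describe the Orlik--Solomon algebra of each lower interval of the partition lattice as a graded representation of a product of wreath products, and then match the convolution with plethysm by $\sfG$. Here associativity replaces that whole step. The incidence algebra, and the computations with induced representations that take place in it, are not needed either.

\subsection{Outline}
In \S\ref{sec:sym} we recall the meaning of plethysm with $\sfE$, and deduce Theorem~\ref{thm:main} from two identities. These are proved in \S\ref{sec:proof}.

\section{Symmetric functions and set partitions}\label{sec:sym}

\subsection{Plethysm}
We give $p_j$ degree $j$ and $t$ degree $0$, and write $[f]_n$ for the degree $n$ component of $f\in\Lambda[\![t]\!]$. If $[g]_0=0$, then $f\mapsto f\circ g$ is the continuous $\QQ[\![t]\!]$-algebra endomorphism of $\Lambda[\![t]\!]$ for which $p_j\circ g$ is obtained from $g$ by the substitutions $t\mapsto t^j$ and $p_i\mapsto p_{ij}$. Plethysm is associative, with unit $h_1=p_1$; see \cite[I.8]{Macdonald}.

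\begin{lem}\label{lem:lowest}
If $f\neq0$, then $f$, $f\circ\sfE$, and $f\circ\sfG$ have the same nonzero component of lowest degree.
\end{lem}

\begin{proof}
Both $p_j\circ\sfE$ and $p_j\circ\sfG$ equal $p_j$ plus terms of degree greater than $j$.
\end{proof}

\subsection{From set partitions to symmetric functions}
Let $\Pi_n$ be the lattice of partitions of $[n]=\{1,\ldots,n\}$, ordered so that the partition $\hat0$ into singletons is the least element. We regard $\pi\in\Pi_n$ as the set of its blocks, so $|\pi|$ is the number of blocks.

\begin{defn}
Let $R$ be a finite-dimensional representation of $\bbS_k$, with $k\geq1$. For $\pi\in\Pi_n$ with $|\pi|=k$, let $R_\pi$ be the copy of $R$ in which the blocks of $\pi$ replace the labels $1,\ldots,k$. Formally, $R_\pi$ is the space of coinvariants $(R\otimes\QQ\{\text{bijections }\pi\to[k]\})_{\bbS_k}$. We set
\[ R^{(n)}:=\bigoplus_{\pi\in\Pi_n,\ |\pi|=k}R_\pi=\bigl(R\otimes\QQ\{\text{surjections }[n]\to[k]\}\bigr)_{\bbS_k}. \]
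This is a representation of $\bbS_n$, in which $\sigma$ carries $R_\pi$ to $R_{\sigma\pi}$ by relabelling.
\end{defn}

The next lemma is a special case of the usual interpretation of plethysm \cite[Chapter I, Appendix A]{Macdonald}. We recall the argument.

\begin{lem}\label{lem:blocks}
We have
\[ [\ch_k(R)\circ\sfE]_n=\ch_n(R^{(n)})\qquad\text{and}\qquad[\ch_k(R)\circ\sfE_t]_n=t^{n-k}\ch_n(R^{(n)}). \]
\end{lem}

\begin{proof}
Let $U$ be a vector space on which a torus acts with independent weights $y_1,\ldots,y_N$, and let $U':=\bigoplus_{m\geq1}\Sym^mU$. Sorting surjections by the sizes of their fibers gives
\[ \bigoplus_{n}\bigl(R^{(n)}\otimes U^{\otimes n}\bigr)_{\bbS_n}\cong\bigl(R\otimes(U')^{\otimes k}\bigr)_{\bbS_k}. \]
By Schur--Weyl duality, the character of the left side is $\sum_n\ch_n(R^{(n)})$ evaluated at $y_1,\ldots,y_N$. That of the right side is $\ch_k(R)$ evaluated at the weights of $U'$. These weights are the monomials of $\sfE(y_1,\ldots,y_N)$, so this character is $(\ch_k(R)\circ\sfE)(y_1,\ldots,y_N)$. As $N$ is arbitrary, the first formula follows. For the second, the equality $[f\circ\sfE_t]_n=t^{n-k}[f\circ\sfE]_n$ is clear for $f=p_k$, and it extends by products and sums to every $f$ homogeneous of degree $k$.
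\end{proof}

\subsection{Two relations in $\Lambda[\![t]\!]$}
The following theorem treats $\sfM$ and $\sfB$ separately.

\begin{thm}\label{thm:key}
The following identities hold:
\begin{enumerate}
\item $\sfG\circ\sfE=\sfE_t$;
\item $(h_1+\sfB)\circ\sfE_t=(h_1+t\sfB)\circ\sfE$.
\end{enumerate}
\end{thm}

Before proving it, we deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By associativity and Theorem~\ref{thm:key},
\[ \bigl((h_1+\sfB)\circ\sfG\bigr)\circ\sfE=(h_1+\sfB)\circ\sfE_t=(h_1+t\sfB)\circ\sfE. \]
The linear map $f\mapsto f\circ\sfE$ is injective by Lemma~\ref{lem:lowest}, so $(h_1+\sfB)\circ\sfG=h_1+t\sfB$.

If two solutions had a nonzero difference $f$, then $f\circ\sfG=tf$. By Lemma~\ref{lem:lowest}, the lowest nonzero component of $f$ would satisfy $[f]_n=t[f]_n$, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof}

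\subsection{The stratification of projective space}
For a complex variety $X$ with an action of $\bbS_n$, put
\[ \mathsf{e}(X):=\sum_{i,j\geq0}(-1)^i\ch_n\bigl(\Gr^W_{2j}H^i_c(X;\QQ)\bigr)\,t^j, \]
where $W$ is the weight filtration. We use two standard facts.
\begin{itemize}
\item \emph{Additivity.} If $Z\subseteq X$ is closed and invariant, then $\mathsf{e}(X)=\mathsf{e}(Z)+\mathsf{e}(X\smallsetminus Z)$. This is because the long exact sequence for $H^\star_c$ is one of mixed Hodge structures \cite[\S5.5]{PetersSteenbrink}.
\item \emph{Purity.} If $X$ is the complement of finitely many affine hyperplanes in $\CC^d$, then $H^i(X;\QQ)$ is pure of weight $2i$ \cite{Shapiro}. By Poincar\'e duality, $H^i_c(X;\QQ)$ is pure of weight $2(i-d)$.
\end{itemize}
Placing three markings at $0,1,\infty$ exhibits $\M_{0,k+1}$ as such a complement, with $d=k-2$.

\begin{proof}[Proof of Theorem~\ref{thm:key}(1)]
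Both sides equal $h_1$ in degree one, so let $n\geq2$. A point of $\PP(V_n)\cong\PP^{n-2}$ is a nonconstant function $[n]\to\CC$, up to affine transformations of $\CC$. For $2\leq k\leq n$, let $X_k$ be the locus of functions taking exactly $k$ values. Each union $X_2\cup\cdots\cup X_k$ is closed and invariant.

The connected components of $X_k$ are indexed by the partition $\pi$ of $[n]$ into the $k$ fibers of the function. The component indexed by $\pi$ consists of the injections $\pi\to\CC$ up to affine transformations. It is therefore $\M_{0,k+1}$, with one marking at $\infty$ and the others labelled by the blocks of $\pi$. Hence
\[ H^i_c(X_k;\QQ)\cong H^i_c(\M_{0,k+1};\QQ)^{(n)}, \]
and this group is pure of weight $2(i-k+2)$. Lemma~\ref{lem:blocks} now gives $\mathsf{e}(X_k)=[M_k(t)\circ\sfE]_n$. Linear automorphisms act trivially on the cohomology of projective space, so by additivity
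\[ [\sfM\circ\sfE]_n=\mathsf{e}(\PP(V_n))=(1+t+\cdots+t^{n-2})h_n. \]
Thus $[\sfG\circ\sfE]_n=h_n+(t^{n-1}-1)h_n=t^{n-1}h_n$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:key}(1) is equivalent to the known closed formula for $\sfM$ (see \cite{Lehrer} and \cite[\S5]{GetzlerGenusZero}), which can be written as
\[ 1+t\sfG=\prod_{j\geq1}(1+p_j)^{N_j},\qquad\text{where }\sum_{j\mid m}jN_j=t^m\text{ for all }m\geq1. \]
Indeed, $(1+p_j)\circ\sfE=\exp(\sum_{i\geq1}p_{ij}/i)$, so composing the product with $\sfE$ gives $\exp(\sum_{m\geq1}t^mp_m/m)=1+t\sfE_t$. A reader who starts from this formula needs no Hodge theory.
\end{rem}

\subsection{Removing the first factor of a monomial}
The lattice of flats of $B_n$ is $\Pi_n$, and $\pi$ has rank $n-|\pi|$. By definition, $\CH^\star(B_n)$ is generated by classes $x_\pi\in\CH^1(B_n)$ for $\pi\neq\hat0$. The relations are $x_\pi x_\rho=0$ for incomparable $\pi$ and $\rho$, and $\sum_{\pi\geq\alpha}x_\pi=0$ for each atom $\alpha$. The action is $\sigma\cdot x_\pi=x_{\sigma\pi}$. We allow $n=1$, where the ring is $\QQ$ and $\rH_1(t)=h_1$.

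\begin{defn}
For $\pi\in\Pi_n$, let $\FY(\pi)$ be the set of formal monomials $x_{\pi_1}^{a_1}\cdots x_{\pi_\ell}^{a_\ell}$ with $\ell\geq0$,
\[ \pi=\pi_0<\pi_1<\cdots<\pi_\ell,\qquad\text{and}\qquad 0<a_i<|\pi_{i-1}|-|\pi_i|\quad\text{for }1\leq i\leq\ell. \]
\end{defn}

\begin{thm}[{\cite[Corollary 1]{FY}}]\label{thm:FY}
The set $\FY(\hat0)$ is a basis of $\CH^\star(B_n)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:key}(2)]
Fix $n\geq1$. For $1\leq k\leq n$, the group $\bbS_n$ permutes the pairs $(\pi,m)$ with $|\pi|=k$ and $m\in\FY(\pi)$. Let $\rH_{n,k}$ be the Frobenius characteristic of this action, with $t$ recording the degree of $m$. Note that $\rH_{n,1}=h_n$, and that $\rH_{n,n}=\rH_n(t)$ by Theorem~\ref{thm:FY}.

A coarsening of $\pi$ is the same as a partition of the set of blocks of $\pi$. By Theorem~\ref{thm:FY} for $B_k$, the pairs $(\pi,m)$ therefore form a basis of $\CH^\star(B_k)^{(n)}$, compatibly with the action. So Lemma~\ref{lem:blocks} shows that the degree $n$ component of the desired identity is
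\begin{equation}\label{eqn:degree_n}
\sum_{k=1}^nt^{n-k}\,\rH_{n,k}=h_n+t\sum_{k=2}^n\rH_{n,k}.
\end{equation}

The elements of $\FY(\hat0)$ other than $1$ are exactly the products $x_\pi^a\,m$ with $\pi\neq\hat0$, $0<a<n-|\pi|$, and $m\in\FY(\pi)$. This factorization is unique and $\bbS_n$-equivariant, so
\begin{equation}\label{eqn:recursion}
\rH_{n,n}=h_n+\sum_{k=1}^{n-1}\Bigl(\sum_{0<a<n-k}t^a\Bigr)\rH_{n,k}.
\end{equation}
Multiplying by $t-1$ and collecting all terms on one side, we get
\[ 0=(t-1)h_n+\sum_{k=1}^n(t^{n-k}-t)\,\rH_{n,k}. \]
Since $\rH_{n,1}=h_n$, this is \eqref{eqn:degree_n}.
\end{proof}

\begin{rem}
The two sides of \eqref{eqn:degree_n} have a meaning of their own. The augmented Chow ring of $B_n$ has a permutation basis defined like $\FY(\hat0)$, except that $a_1=n-|\pi_1|$ is also allowed. This is due to Eur--Huh--Larson and, independently, Liao; see \cite[Lemma 7.8]{EHL} and \cite[\S2.2]{Liao}. The additional monomials account for the terms with $k<n$ on the left of \eqref{eqn:degree_n}. Thus $(h_1+t\sfB)\circ\sfE$ is the generating function for the equivariant augmented Chow polynomials of braid matroids. For the corresponding statement about dimensions, compare \cite[Theorems 1.3 and 1.5]{FMSV}.
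\end{rem}

\end{document}
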